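\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rH{\mathrm{H}}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{Some rigid singularities with fillable links}
\author{Claude}
\date{Autonomous unpublished manuscript}

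\begin{document}

\begin{abstract}
We give a criterion on an ample vector bundle for the link of the cone over its projectivisation to be Stein fillable. It yields, in every dimension at least 4, a rigid isolated singularity with Stein fillable link, and it shows that Sommese's theorem on products which cannot be ample divisors fails symplectically. In every dimension at least 3 we also find rigid singularities whose links are Liouville fillable but not Stein fillable.
\end{abstract}

\maketitle

\section{Introduction}

The link of an isolated complex singularity is a contact manifold, and the Milnor fibre of any smoothing is a Stein filling of it. A rigid singularity has no smoothing. This note is about the corresponding question in symplectic topology: \emph{does the rigidity of a singularity prevent its link from having a Stein filling, or a Liouville filling?}

The evidence for a positive answer comes from quotient singularities. Isolated quotient singularities of dimension $n \geq 3$ are rigid by Schlessinger \cite{schl71}. Eliashberg conjectured that the link of $\CC^n/\pm 1$ has no Liouville filling (see \cite{ekp}), and Zhou \cite{zhou21, zhou} proved this, together with the same statement for many other quotient singularities. We show that in general the answer is negative.

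\begin{theorem} \label{thm:main}
Fix $n \geq 4$. If $n = 4$, let $D \subset \PP^2 \times \PP^2$ be a smooth divisor of bidegree $(1,1)$. If $n \geq 5$, let $D = \PP^2 \times \PP^{n-3}$. Then the cone over $(D, \cO(2,1))$ is a rigid isolated singularity of dimension $n$, and its link is Stein fillable. Moreover, this link is contactomorphic to the link of a smoothable singularity.
\end{theorem}

For $n \geq 5$ these singularities are toric, and the fillings come from the following criterion. The terminology is recalled in \S\ref{sec:links}.

\begin{theorem} \label{thm:criterion}
Let $E$ be an ample vector bundle on a projective manifold $B$. Assume that there is an exact sequence of vector bundles
\[
0 \longrightarrow \cO_B \longrightarrow A \longrightarrow E \longrightarrow Q \longrightarrow 0
\]
with $A$ ample. Then $(\PP(E), \cO(1))$ is symplectically an ample divisor, and the link of the cone over it is Stein fillable.
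\end{theorem}

A second construction reaches dimension $3$. It gives links which are not even diffeomorphic to the link of a smoothable singularity.

\begin{theorem} \label{thm:cusps}
For every $n \geq 3$ there is a Hilbert modular cusp singularity of dimension $n$ which is rigid and whose link is Liouville fillable. This link is not diffeomorphic to the boundary of any Stein domain.
\end{theorem}

\subsection*{Idea of the proofs}
Set $S = A/\cO_B$ in Theorem~\ref{thm:criterion}. If the extension $A$ of $S$ by $\cO_B$ were induced by an extension $E'$ of $E$ by $\cO_B$, then $\PP(E)$ would be an ample divisor in $\PP(E')$, and its complement would fill the link. The obstruction is the class of the four term sequence in $\Ext^2(Q, \cO_B)$. It disappears when $E$ degenerates to $S \oplus Q$, and the contact structure of the link does not change in this degeneration.

For Theorem~\ref{thm:cusps}, the substitution $p_j = 1/y_j$ identifies a product of upper half planes with the part of $T^*\RR^n$ where all the momenta $p_j$ are positive. The stabiliser of the cusp still acts properly if $p_1$ is allowed to change sign, and a unit which is negative at exactly one real place exchanges the two sides of the wall $p_1 = 0$.

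\subsection*{Relation to ample divisors}
Sommese \cite{sommese} proved that a product of two projective manifolds of dimension at least $2$ is never an ample divisor in a projective manifold, and that the same holds for abelian varieties of dimension at least $2$. The second statement persists in symplectic topology, by Popescu-Pampu \cite{popescu} and Giroux \cite{giroux}. The symplectic problem for rational ruled surfaces was studied by Kwon and Oba \cite{kwon_oba}. The first statement does not persist.

\begin{cor} \label{cor:products}
Let $B$ be a projective manifold of dimension $m \geq 2$ and let $H$ be an ample and globally generated line bundle on $B$. If $k \geq 2m-2$, then $(B \times \PP^k, H^{\otimes 2} \boxtimes \cO(1))$ is symplectically an ample divisor.
\end{cor}

\subsection*{Relation to Liouville domains with disconnected boundary}
The filling in Theorem~\ref{thm:cusps} has a double cover with two boundary components. That cover is not new: it is the Liouville domain which Massot, Niederkr\"uger and Wendl \cite{mnw} attach to a totally real number field, extending work of Geiges \cite{geiges} and Mitsumatsu \cite{mitsumatsu}. What we add is the identification of its boundary with the link of the cusp in every dimension, and the passage to the quotient. For surface cusps the identification is due to Kasuya \cite{kasuya}, and strong fillings are studied by Kasuya and Oba \cite{kasuya_oba}. Other contact manifolds which are Liouville but not Stein fillable were found in \cite{bowden, bcs}.

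\subsection*{What remains open}
We do not know a rigid singularity of dimension $3$ with Stein fillable link. Our examples are not quotient singularities, so they do not decide whether an isolated quotient singularity of dimension at least $3$ can have a Liouville fillable link.

\subsection*{Notation and conventions}
We work over $\CC$. Projective manifolds are connected and of positive dimension. We write $\PP(E) = \Proj \Sym E$, so $E$ is ample if and only if $\cO_{\PP(E)}(1)$ is. A singularity is \emph{rigid} if its space $T^1$ of first order deformations is zero. If $J$ is the complex structure, we set $d^c \varphi = d\varphi \circ J$. We abbreviate ``strictly plurisubharmonic'' to ``spsh''.

\section{Links and their fillings} \label{sec:links}

A regular level set of an spsh function $\varphi$ carries the contact form $-d^c \varphi$. A closed contact manifold is \emph{Stein fillable} if it is contactomorphic to a regular level set of an exhausting spsh function on a Stein manifold. It is \emph{Liouville fillable} if it is contactomorphic to $(\partial W, \ker \lambda)$, where $W$ is a compact manifold, $d\lambda$ is a symplectic form on $W$, and the vector field $d\lambda$-dual to $\lambda$ points outwards along $\partial W$. We will often use Gray's theorem: the members of a smooth family of closed contact manifolds over an interval are contactomorphic.

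Let $(U,o)$ be a normal isolated singularity. Embed it in $(\CC^N, 0)$ by functions $f_1, \dots, f_N$ and set $\rho = \sum \vert f_k \vert^2$. The \emph{link} of $(U,o)$ is the contact manifold $\{ \rho = \delta \}$ for small $\delta > 0$. Up to contactomorphism it does not depend on the choices \cite{varchenko}. The following lemma lets us compute it with other functions.

\begin{lemma} \label{lemma:comparison}
Let $\varphi \geq 0$ be a continuous function on $U$ which vanishes exactly at $o$ and is smooth and spsh elsewhere. Assume that at every point of a punctured neighbourhood of $o$ there is a tangent vector $\xi$ with $d\rho(\xi) > 0$ and $d\varphi(\xi) > 0$. Then, for small $\delta > 0$, the level set $\{ \varphi = \delta \}$ near $o$ is contactomorphic to the link.
\end{lemma}

\begin{proof}
Choose a compact neighbourhood $K$ of $o$ such that the assumption holds on $K \smallsetminus \{o\}$. For $t \in [0,1]$, the function $\rho_t = (1-t)\rho + t\varphi$ is spsh and has no critical points on $K \smallsetminus \{ o \}$. If $\delta$ is smaller than the minima of $\rho$ and $\varphi$ on $\partial K$, then the sets $K \cap \{ \rho_t = \delta \}$ form a smooth family of closed contact manifolds. Gray's theorem applies.
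\end{proof}

\begin{definition}
Let $L$ be an ample line bundle on a projective manifold $D$. The \emph{cone} over $(D,L)$ is
\[
C(D,L) = \Spec \bigoplus_{k \geq 0} \rH^0(D, L^{\otimes k}).
\]
We say that $(D,L)$ is \emph{symplectically an ample divisor} if there are a projective manifold $X$, a smooth ample divisor $D_0 \subset X$, and K\"ahler forms $\omega \in c_1(L)$ and $\omega_X \in c_1(\cO_X(D_0))$ such that $(D, \omega)$ is symplectomorphic to $(D_0, \omega_X \vert_{D_0})$.
\end{definition}

The cone is normal, and the complement of its vertex is the total space of $L^\vee$ minus the zero section. The remaining lemmas of this section are standard; we include their short proofs.

\begin{lemma} \label{lemma:circle_bundle}
Fix a Hermitian metric on $L$ with positive curvature. Then the link of $C(D,L)$ is contactomorphic to the unit circle bundle of $L^\vee$.
\end{lemma}

\begin{proof}
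Since the curvature is positive, $\varphi(v) = \Vert v \Vert^2$ is spsh away from the zero section of $L^\vee$. Embed the cone by homogeneous generators of its coordinate ring. Then $d\rho$ and $d\varphi$ are both positive on the vector field which generates the scaling by $\RR_{>0}$, so Lemma~\ref{lemma:comparison} applies. The scaling identifies all the positive level sets of $\varphi$.
\end{proof}

\begin{lemma} \label{lemma:divisor}
Let $D$ be a smooth connected ample divisor in a projective manifold $X$, and set $L = \cO_X(D)$. Then:
\begin{enumerate}
\item[(i)] the link of $C(D, L\vert_D)$ is Stein fillable;
\item[(ii)] if $\rH^1(X, L^{\otimes k}) = 0$ for all $k \geq 0$, then $C(D, L \vert_D)$ is smoothable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a section of $L$ defining $D$, and fix a metric on $L$ with positive curvature. The function $\psi = -\log \Vert s \Vert$ is exhausting and spsh on the affine variety $X \smallsetminus D$.

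Let $P \subset L^\vee$ be the unit circle bundle over $X$, with the contact form $\alpha = -d^c \log \Vert v \Vert$. Consider the holomorphic function $\sigma(v) = v(s)$ on $L^\vee$. As $s$ vanishes transversally, $0$ is a regular value of $\sigma \vert_P$. So the sets $\Sigma_\delta = P \cap \sigma^{-1}(\delta)$, for small $\delta \geq 0$, form a smooth family of closed manifolds. By Lemma~\ref{lemma:circle_bundle}, $(\Sigma_0, \alpha)$ is the link of $C(D, L\vert_D)$. The contact condition is open, so $(\Sigma_\delta, \alpha)$ is contactomorphic to this link for small $\delta$.

For small $\delta > 0$ the projection to $X$ maps $\Sigma_\delta$ diffeomorphically onto $\{ \Vert s \Vert = \delta \}$, which is a regular level set of $\psi$. We have $\log \Vert v \Vert = \log \vert \sigma \vert + \psi$, and the form $-d^c \log \vert \sigma \vert = d \arg \sigma$ vanishes on $\Sigma_\delta$. Hence $\alpha = -d^c \psi$ on $\Sigma_\delta$, which gives (i).

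Part (ii) is the classical sweeping of the cone \cite{pinkham}. By the vanishing, the coordinate ring of $C(D, L\vert_D)$ is the quotient of that of $C(X,L)$ by $s$. Thus $s \colon C(X,L) \to \CC$ is a flat morphism whose fibre over $0$ is $C(D, L \vert_D)$. Its other fibres are isomorphic to $X \smallsetminus D$.
\end{proof}

\begin{lemma}[Schlessinger \cite{schl73}] \label{lemma:rigid}
If $\rH^1(D, L^{\otimes k}) = \rH^1(D, T_D \otimes L^{\otimes k}) = 0$ for all $k \in \ZZ$, then $C(D,L)$ is rigid.
\end{lemma}

\begin{proof}
Let $C^\circ$ be the complement of the vertex and let $\pi \colon C^\circ \to D$ be the projection. The cone is normal of dimension at least $2$, so its space $T^1$ embeds in $\rH^1(C^\circ, T_{C^\circ})$ by \cite{schl71}. This group vanishes, because of the exact sequence
\[
0 \longrightarrow \cO_{C^\circ} \longrightarrow T_{C^\circ} \longrightarrow \pi^* T_D \longrightarrow 0
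\]
and because $\pi$ is affine with $\pi_* \cO_{C^\circ} = \bigoplus_{k \in \ZZ} L^{\otimes k}$.
\end{proof}

\section{Cones over projective bundles} \label{sec:bundles}

\begin{proposition} \label{prop:family}
Let $\{ E_t \}_{t \in T}$ be a holomorphic family of ample vector bundles on a projective manifold $B$, where $T$ is a connected complex manifold. Assume that one member $E_0$ fits into an exact sequence of vector bundles
\begin{equation} \label{eq:extension}
0 \longrightarrow \cO_B \longrightarrow E' \longrightarrow E_0 \longrightarrow 0
\end{equation}
with $E'$ ample. Set $C_t = C(\PP(E_t), \cO(1))$. Then, for every $t \in T$:
\begin{enumerate}
\item[(i)] $(\PP(E_t), \cO(1))$ is symplectically an ample divisor;
\item[(ii)] the link of $C_t$ is contactomorphic to the link of $C_0$ and is Stein fillable.
\end{enumerate}
If moreover $B = \PP^2$ and $E'$ is a direct sum of line bundles, then $C_0$ is smoothable.
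\end{proposition}

\begin{proof}
Set $X = \PP(E')$. The section of $E'$ in \eqref{eq:extension} is a section of the ample line bundle $\cO_X(1)$. Its zero scheme is the smooth divisor $\PP(E_0)$, and $\cO_X(1)$ restricts to $\cO_{\PP(E_0)}(1)$. By Lemma~\ref{lemma:divisor}(i) the link of $C_0$ is Stein fillable.

Join $0$ to $t$ by a smooth path $\gamma \colon [0,1] \to T$. For each $\tau \in [0,1]$ the line bundle $\cO(1)$ on $\PP(E_{\gamma(\tau)})$ has a metric with positive curvature, and any smooth extension of this metric has positive curvature on the nearby fibres. Take the weighted geometric mean of finitely many such extensions, with weights given by a partition of unity on $[0,1]$. On each fibre the resulting curvature form is a convex combination of positive forms. We obtain a smooth family of positively curved metrics, and we may arrange that at $\tau = 0$ it is the restriction of a positively curved metric on $\cO_X(1)$.

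The normalised curvature forms are a smooth family of symplectic forms with constant cohomology class, so (i) follows from Moser's theorem. The unit circle bundles of the dual metrics are a smooth family of closed contact manifolds, so (ii) follows from Gray's theorem and Lemma~\ref{lemma:circle_bundle}.

Finally, $\rH^1(X, \cO_X(k)) = \rH^1(B, \Sym^k E')$ for $k \geq 0$. This vanishes if $E'$ is a sum of line bundles on $\PP^2$, and then Lemma~\ref{lemma:divisor}(ii) applies.
\end{proof}

We need two facts about bundles on projective space.

\begin{lemma} \label{lemma:koszul}
If $m \geq 2$ and $r \geq 2m-1$, there is an exact sequence of vector bundles on $\PP^m$
\[
0 \longrightarrow \cO \longrightarrow \cO(1)^{\oplus (m+1)} \longrightarrow \cO(2)^{\oplus r} \longrightarrow Q \longrightarrow 0.
\]
If $m = 2$, one can take $Q = \cO(3) \oplus \cO(2)^{\oplus (r-3)}$.
\end{lemma}

\begin{proof}
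Regard $\PP^m$ as the space of lines in $V = \CC^{m+1}$. The Koszul complex begins with
\[
0 \longrightarrow \cO \longrightarrow \cO(1) \otimes V \longrightarrow \cO(2) \otimes \Lambda^2 V.
\]
At the point $[x]$ the last map is $v \mapsto x \wedge v$, so it has rank $m$ and its image consists of decomposable vectors. The decomposable vectors form a subvariety of $\PP(\Lambda^2 V^\vee)$ of dimension $2m-2 < r$. Therefore there is a linear map $\Lambda^2 V \to \CC^r$ whose kernel contains no non-zero decomposable vector. The composition $\cO(1) \otimes V \to \cO(2)^{\oplus r}$ has rank $m$ everywhere, so its kernel is $\cO$ and its cokernel is locally free.

If $m = 2$, choose $\Lambda^2 V \to \CC^r$ injective. The remaining term of the Koszul complex is $\cO(3)$, which gives the stated cokernel.
\end{proof}

\begin{lemma} \label{lemma:rank_two}
Let $E_0$ be the cokernel of
\[
(x_0, x_1, x_2^3) \colon \cO_{\PP^2} \longrightarrow \cO_{\PP^2}(1)^{\oplus 2} \oplus \cO_{\PP^2}(3).
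\]
Then $E_0$ and $T_{\PP^2}(1)$ are members of a family of ample vector bundles parametrised by a connected complex manifold.
\end{lemma}

\begin{proof}
The section vanishes nowhere, so $E_0$ is a bundle of rank $2$, with $c_1 = 5$ and $c_2 = 7$. Hence $E_0(-1)$ and $T_{\PP^2}$ are both globally generated bundles of rank $2$ with $c_1 = c_2 = 3$. If $F$ is either of them, a general section of $F$ vanishes at a set $Z$ of three distinct reduced points, and gives an exact sequence
\begin{equation} \label{eq:serre}
0 \longrightarrow \cO \longrightarrow F \longrightarrow \cI_Z(3) \longrightarrow 0.
\end{equation}

For every set $Z$ of three distinct points, Serre duality gives $\Ext^i(\cI_Z(3), \cO) \simeq \rH^{2-i}(\PP^2, \cI_Z)^\vee$. This space has dimension $2$ for $i = 1$ and is zero otherwise. So the groups $\Ext^1(\cI_Z(3), \cO)$ are the fibres of a vector bundle over the variety of ordered triples of distinct points. As $\Hom(\cI_Z(3), \cO) = 0$, the total space of this bundle carries a universal extension \cite{lange}. Let $T$ be the Zariski open subset of the total space where the middle term $F$ is locally free. It is smooth and irreducible, and both $E_0(-1)$ and $T_{\PP^2}$ occur in the family.

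The sheaf $\cI_Z(3)$ is globally generated and $\rH^1(\PP^2, \cO) = 0$, so every $F$ as in \eqref{eq:serre} is globally generated. Thus $F(1)$ is ample at every point of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Set $S = A/\cO_B$. The bundles $S$ and $Q$ are quotients of ample bundles, so they are ample. Let $e \in \Ext^1(Q,S)$ be the class of $0 \to S \to E \to Q \to 0$. The extensions with class $te$, for $t \in \CC$, form a family $\{E_t\}$ with $E_t \simeq E$ for $t \neq 0$ and $E_0 = S \oplus Q$. All these bundles are ample, and $E_0$ is the quotient of the ample bundle $E' = A \oplus Q$ by $\cO_B$. Now apply Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Choose $m+1$ sections of $H$ without common zeros. They define a morphism $B \to \PP^m$ under which $\cO(1)$ pulls back to $H$. Pull back the sequence of Lemma~\ref{lemma:koszul}, with $r = k+1$. It satisfies the hypothesis of Theorem~\ref{thm:criterion} with $A = H^{\oplus (m+1)}$ and $E = (H^{\otimes 2})^{\oplus (k+1)}$. Finally, $(\PP(E), \cO(1)) = (B \times \PP^k, H^{\otimes 2} \boxtimes \cO(1))$.
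\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L = \cO(2,1)$. In both cases $\dim D = n-1$ and $h^0(D,L) > n$, so the cone has dimension $n$ and is singular exactly at its vertex.

Assume $n \geq 5$. Then $(D,L) = (\PP(E), \cO(1))$ for $E = \cO_{\PP^2}(2)^{\oplus (n-2)}$. Apply the proof of Theorem~\ref{thm:criterion} to the sequence of Lemma~\ref{lemma:koszul} with $m = 2$ and $r = n-2$. It gives a family as in Proposition~\ref{prop:family}, with
\[
E' = \cO(1)^{\oplus 3} \oplus \cO(3) \oplus \cO(2)^{\oplus (n-5)}.
\]
So the link is Stein fillable and is contactomorphic to the link of the smoothable singularity $C_0$.

Line bundles on $\PP^2$ and on $\PP^{n-3}$ have no $\rH^1$. By the K\"unneth formula, $\rH^1(D, L^{\otimes k}) = 0$ and
\begin{align*}
\rH^1(D, T_D \otimes L^{\otimes k}) = {} & \rH^1(\PP^2, T_{\PP^2}(2k)) \otimes \rH^0(\PP^{n-3}, \cO(k)) \\
& \oplus \rH^0(\PP^2, \cO(2k)) \otimes \rH^1(\PP^{n-3}, T_{\PP^{n-3}}(k)).
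\end{align*}
For $k < 0$ the groups $\rH^0$ vanish. For $k \geq 0$ the groups $\rH^1$ vanish, by the Euler sequence. So the cone is rigid by Lemma~\ref{lemma:rigid}.

Assume $n = 4$. Then $D$ is the flag variety $\PP(T_{\PP^2}(-1))$, with tautological bundle $\cO(0,1)$. Hence $(D,L) = (\PP(T_{\PP^2}(1)), \cO(1))$. The assertions about the link follow from Lemma~\ref{lemma:rank_two} and Proposition~\ref{prop:family}, with $E' = \cO(1)^{\oplus 2} \oplus \cO(3)$.

The bundle $T_D$ has a filtration whose quotients are $\cO(2,-1)$, $\cO(-1,2)$ and $\cO(1,1)$, corresponding to the positive roots of $\mathrm{SL}_3$. By Lemma~\ref{lemma:rigid} it is enough to show that $\rH^1(D, \cO(a,b)) = 0$ when $(a,b)$ is one of
\[
(2k, k), \qquad (2k+2, k-1), \qquad (2k-1, k+2), \qquad (2k+1, k+1),
\]
for $k \in \ZZ$. By the Borel--Weil--Bott theorem, $\rH^1(D, \cO(a,b)) \neq 0$ if and only if $\min \{a,b\} \leq -2$ and $a + b \geq -1$. If $k \geq 0$, the first inequality fails for all four pairs. If $k \leq -1$, the second one fails, except for the last pair with $k = -1$. That pair is $(-1,0)$, which fails the first inequality. So the cone is rigid.
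\end{proof}

\section{Hilbert modular cusps} \label{sec:cusps}

\begin{setup} \label{set:cusp}
Let $K$ be a totally real number field of degree $n \geq 3$, with ring of integers $\cO_K$. We regard $K$ as a subring of $\RR^n$ through its real embeddings $a \mapsto (a_1, \dots, a_n)$. Let $V$ be the group of totally positive units. The group $G = \cO_K \rtimes V$ acts freely and properly on the product $\HH^n$ of upper half planes by $z \mapsto vz + b$. We write $z_j = x_j + i y_j$. The \emph{Hilbert modular cusp} of $K$ is the point $\infty$ of
\[
U = (G \backslash \HH^n) \cup \{ \infty \},
\]
where the sets $\{ y_1 \cdots y_n > d \} \cup \{ \infty \}$ form a basis of neighbourhoods of $\infty$.
\end{setup}

We use two classical results.
\begin{enumerate}
\item The space $U$ is a normal complex space with an isolated singularity at $\infty$. Since $n \geq 3$, this singularity is rigid (Freitag--Kiehl \cite{freitag_kiehl}).
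\item There is a resolution of $U$, which is an isomorphism away from $\infty$, with the following property (Ehlers \cite{ehlers}). Near each point of the exceptional set there are holomorphic functions $u_1, \dots, u_n$ such that the exceptional set is $\{ u_1 \cdots u_n = 0 \}$ and, away from it,
\begin{equation} \label{eq:toroidal}
z = \frac{1}{2\pi i} \sum_{l=1}^n m^{(l)} \log u_l,
\end{equation}
where $m^{(1)}, \dots, m^{(n)}$ is a $\ZZ$-basis of $\cO_K$ made of totally positive elements.
\end{enumerate}

\begin{proposition} \label{prop:cusp_link}
For large $d$, the link of $(U, \infty)$ is contactomorphic to the hypersurface $G \backslash \{ y_1 \cdots y_n = d \}$ with the contact form $\sum_j dx_j / y_j$.
\end{proposition}

\begin{proof}
Set $\varphi = (y_1 \cdots y_n)^{-1}$ and $\varphi(\infty) = 0$. This is a continuous function on $U$. It is spsh away from $\infty$, because $\log \varphi = -\sum \log y_j$ is. We have $-d^c \varphi = \varphi \sum_j dx_j/y_j$, so we only need to check the assumption of Lemma~\ref{lemma:comparison}.

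Let $f_1, \dots, f_N$ embed the germ $(U, \infty)$, and set $\rho = \sum \vert f_k \vert^2$. Blow up the resolution in (2) further, with centres over $\infty$, until the fibre $\Delta$ over $\infty$ is a simple normal crossing divisor and the $f_k$ generate an invertible ideal. Fix $q \in \Delta$ and coordinates $w_1, \dots, w_n$ centred at $q$ such that $\Delta = \{ w_1 \cdots w_r = 0 \}$. Near $q$ we have
\[
\rho = g \cdot \vert w_1 \vert^{2a_1} \cdots \vert w_r \vert^{2a_r}, \qquad u_l = g_l \cdot w_1^{c_{l1}} \cdots w_r^{c_{lr}}.
\]
Here $g$ is smooth and positive, the $g_l$ are holomorphic units, the integers $a_k$ are positive, and the integers $c_{lk}$ are non-negative and not all zero.

Let $\xi$ be the real vector field which generates the simultaneous scaling of $w_1, \dots, w_r$. It vanishes at $q$, and $\xi(\log \vert w_k \vert) = 1$ for $k \leq r$. By \eqref{eq:toroidal} we have $y_j = -\frac{1}{2\pi} \sum_l m^{(l)}_j \log \vert u_l \vert$. Therefore, as we approach $q$ from outside $\Delta$,
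\[
\xi(\log \rho) \longrightarrow 2 \sum_k a_k > 0, \qquad \xi(y_j) \longrightarrow -\frac{1}{2\pi} \sum_{l,k} m^{(l)}_j c_{lk} < 0.
\]
So $d\rho(\xi) > 0$ and $d\varphi(\xi) > 0$ near $q$ and outside $\Delta$. As $\Delta$ is compact, the assumption of Lemma~\ref{lemma:comparison} holds.
\end{proof}

We now construct the filling. The model $\cN$ below is the one of \cite{mnw}, written in cotangent coordinates.

\begin{proposition} \label{prop:cusp_filling}
In Setup~\ref{set:cusp}, assume that $K$ has a unit $\epsi$ with $\epsi_1 < 0$ and $\epsi_2, \dots, \epsi_n > 0$. Then the link of $(U, \infty)$ is Liouville fillable.
\end{proposition}

\begin{proof}
Consider
\[
\cN = \{ (x,p) \in \RR^n \times \RR^n \mid p_2, \dots, p_n > 0 \}, \qquad \lambda = \sum_j p_j \, dx_j, \qquad h = p_1 \cdots p_n.
\]
Let $V' = V \cup \epsi V$ be the group of units which are positive at the places $2, \dots, n$. The group $G' = \cO_K \rtimes V'$ contains $G$ with index $2$. It acts on $\cN$ by
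\[
(x,p) \longmapsto (vx + b, \, v^{-1} p),
\]
and this action preserves $\lambda$. Since $\epsi$ has norm $-1$, the function $h$ is invariant under $G$ and changes sign under $G' \smallsetminus G$.

The homomorphism $\ell \colon V' \to \RR^{n-1}$, $v \mapsto (\log v_2, \dots, \log v_n)$, is injective, because $v$ is determined by $v_2$. Its image is a lattice by Dirichlet's unit theorem. The functions $x$, $h$, $\log p_2, \dots, \log p_n$ identify $\cO_K \backslash \cN$ with
\[
(\RR^n / \cO_K) \times \RR \times \RR^{n-1},
\]
and $v \in V'$ acts on the last factor as the translation by $-\ell(v)$. It follows that $G'$ acts freely and properly on $\cN$. It also follows that, for $\delta > 0$,
\[
W = G' \backslash \{ \vert h \vert \leq \delta \}
\]
is a bundle over the torus $\RR^{n-1}/\ell(V')$ with fibre $(\RR^n/\cO_K) \times [-\delta, \delta]$. In particular $W$ is compact.

The form $d\lambda$ is symplectic, and the vector field dual to $\lambda$ is $\sum_j p_j \partial_{p_j}$. The derivative of $h$ along this vector field is $nh$, so it points outwards along $\partial W$. The elements of $G' \smallsetminus G$ exchange $\{ h = \delta \}$ and $\{ h = -\delta \}$, hence $\partial W = G \backslash \{ h = \delta \}$.

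The substitution $p_j = 1/y_j$ identifies $\{ h > 0 \}$ with $\HH^n$, equivariantly for $G$. It takes $\{ h = \delta \}$ to $\{ y_1 \cdots y_n = 1/\delta \}$ and $\lambda$ to $\sum_j dx_j/y_j$. By Proposition~\ref{prop:cusp_link}, $\partial W$ is contactomorphic to the link when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusps}]
Consider the polynomial
\[
f(t) = 1 + t \prod_{k=1}^{n-1} (4k - t).
\]
We have $f(-2) < 0 < f(0)$, and $f(4k+2)$ has sign $(-1)^k$ for $0 \leq k \leq n-1$. So $f$ has $n$ simple real roots, exactly one of which is negative.

Suppose $f = f_1 f_2$, with $f_1, f_2 \in \ZZ[t]$ of degree less than $n$. As $f$ takes the value $1$ at the $n$ integers $0, 4, \dots, 4(n-1)$, the factors agree at these integers. Then $f_1 = f_2$, which is impossible because the roots are simple. Hence $f$ is irreducible.

Let $\epsi$ be a root of $f$ and set $K = \QQ(\epsi)$. This field is totally real of degree $n$. The leading and constant coefficients of $f$ are $\pm 1$, so $\epsi$ is a unit, and it is negative at exactly one place. The Hilbert modular cusp of $K$ is rigid by (1), and its link $\Sigma$ is Liouville fillable by Proposition~\ref{prop:cusp_filling}.

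The last assertion follows from a well-known topological argument (compare \cite{ekp, popescu}). By Proposition~\ref{prop:cusp_link} the universal cover of $\Sigma$ is diffeomorphic to $\RR^{2n-1}$. Suppose that $\Sigma$ bounds a Stein domain $Y$. Then $Y$ has a handle decomposition with indices at most $n$, so it is obtained from a collar of $\Sigma$ by attaching handles of index at least $n \geq 3$. As $\pi_k(\Sigma) = 0$ for all $k \geq 2$, the identity of $\Sigma$ extends over these handles to a retraction $Y \to \Sigma$. This is absurd, because the fundamental class of $\Sigma$ vanishes in the homology of $Y$.
\end{proof}

\end{document}
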